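# Stability of the spherical tumor in the Stokes model for every nutrient diffusion time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Cui proved that the spherical equilibrium of the Stokes tumor model is stable when the surface tension $\gamma$ exceeds a threshold $\gamma_*$, and unstable below it. They require the nutrient diffusion time $\varepsilon$ to be zero, or sufficiently small depending on $\gamma$. We remove this restriction. Under their hypotheses we prove a nonlinear stability criterion valid for all $\varepsilon,\gamma>0$. It shows that the threshold is exactly $\gamma_*$ on an explicit range of $\varepsilon$ independent of $\gamma$. For linear rates we determine the whole stability diagram. For nonlinear rates we show that, just beyond our range, a threshold need not exist: stability can be lost and regained any prescribed number of times as $\gamma$ increases.

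## 1. Introduction

### The problem and earlier results

We study a domain $\Omega(t)\subset\mathbb R^3$, a nutrient concentration $\sigma$, a velocity $v$ and a pressure $p$ satisfying

$$
\begin{gathered}
\varepsilon\partial_t\sigma=\Delta\sigma-f(\sigma),\qquad \operatorname{div}v=g(\sigma),\qquad \operatorname{div}\mathbf T(v,p)=0\quad\text{in }\Omega(t),\\
\sigma=1,\qquad \mathbf T(v,p)n=-\gamma\kappa n,\qquad V_n=v\cdot n\quad\text{on }\partial\Omega(t),\\
\int_{\Omega(t)}v\,dx=\int_{\Omega(t)}v\times x\,dx=0 .
\end{gathered}\tag{1}
$$

Here $\mathbf T(v,p)=\nabla v+(\nabla v)^T-(p+\frac23\operatorname{div}v)I$, $n$ is the outer normal, $V_n$ is the normal velocity, and $\kappa$ is the mean curvature, equal to $1$ on the unit sphere. As in [WC1], we assume

**(A)** $f,g\in C^\infty[0,\infty)$, $f'>0$, $g'>0$, $f(0)=0$, and $g(\sigma_c)=0$ for some $\sigma_c\in(0,1)$.

There is a unique radial stationary solution $(\sigma_s,v_s,p_s)$ [WC1, Theorem A], which we call the *equilibrium*. We normalize its radius $r_s$ to $1$. This replaces $(f,\varepsilon,\gamma)$ by $(r_s^2f,r_s^2\varepsilon,\gamma/r_s)$.

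Friedman [F] proved local well-posedness and asked whether the equilibrium is asymptotically stable. The best previous answers known to us are the following.

- For linear $f$ and $g$, Friedman and Hu [FH2] found a threshold in the ratio of proliferation rate to surface tension for stability of the *linearized* problem.
- For $\varepsilon=0$, Wu and Cui [WC1] proved nonlinear stability for $\gamma>\gamma_*$ and instability for $\gamma<\gamma_*$.
- In [WC2] they proved stability for $\gamma>\gamma_*$ and $0<\varepsilon<\varepsilon_0(\gamma)$, with an unspecified small $\varepsilon_0(\gamma)$. They also proved instability for $\gamma<\gamma_*$ and sufficiently small $\varepsilon$.

For the different model governed by Darcy's law, with linear rates, nonlinear stability up to the linear threshold is proved in [FH1, HZH].

### Notions of stability

Let $\mathbb B$ and $\mathbb S$ be the unit ball and sphere, and write $x=r\omega$ with $\omega\in\mathbb S$. Fix a smooth cutoff $\chi(r)$, equal to $0$ near $0$ and to $1$ near $1$. Put $\Phi_\rho(x)=x+\chi(r)\rho(\omega)\omega$. We describe a state by a point $\xi\in\mathbb R^3$ and a pair $Z=(u,\rho)$:

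$$\Omega=\xi+\Phi_\rho(\mathbb B),\qquad \sigma(\xi+\Phi_\rho(x))=\sigma_s(x)+u(x).$$

The moving origin $\xi(t)$ is chosen in Section 3. Let $\tilde v,\tilde p$ be the pullbacks of $v,p$ to $\mathbb B$. Fix $\theta\in(0,1)$ and $5/(1-\theta)<q<\infty$. With $h^s$ denoting the little Hölder spaces, set

$$X_0=L^q(\mathbb B)\times h^{2+\theta}(\mathbb S),\qquad X_1=(W^{2,q}\cap W_0^{1,q})(\mathbb B)\times h^{3+\theta}(\mathbb S).$$

Solutions are understood to be continuous in $X_1$ and continuously differentiable in $X_0$.

We call the equilibrium **stable** if there are $C,\nu>0$ with the following property. Every sufficiently small $Z_0\in X_1$ gives a unique global solution, and for some $x_0\in\mathbb R^3$ and all $t\ge0$,

$$\|Z(t)\|_{X_1}+\|\tilde v(t)-v_s\|_{C^{2+\theta}}+\|\tilde p(t)-p_s\|_{C^{1+\theta}}+|\xi(t)-x_0|\le Ce^{-\nu t}\|Z_0\|_{X_1}.\tag{2}$$

We also require that $Z(t)=O(e^{-\nu t})$ in every $C^j$ norm as $t\to\infty$.

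We call it **unstable** if there is a solution on $(-\infty,0]$ such that $Z(t)\to0$ in $X_1$ as $t\to-\infty$, and whose state at $t=0$ is not a translate of the equilibrium. Thus arbitrarily small perturbations reach a fixed state different from every translate.

### Results

Put $G=g(1)>0$ and, for integers $l\ge0$,

$$L_l=-\frac{d^2}{dr^2}-\frac2r\frac d{dr}+\frac{l(l+1)}{r^2}+f'(\sigma_s).$$

Let $U_l(r;z)$ be the bounded solution of $(L_l+z)U=0$ on $(0,1)$ with $U(1)=\sigma_s'(1)$. Define

$$\langle\psi\rangle_l=\int_0^1g'(\sigma_s)\,\psi\,r^{l+2}\,dr,\qquad H_l(z)=\langle U_l(\cdot\,;z)\rangle_l,\qquad m_l=-H_l'(0).$$

Lemma 4 shows that $H_1(0)=G$ and $m_0>m_1>\dots>0$. Set $a_1=0$, $b_1=1$ and, for $l\ne1$,

$$a_l=\frac{l(l+2)(2l+1)}{4(2l^2+4l+3)},\qquad b_l=\frac{(l+1)(2l+3)}{2l^2+4l+3}.$$

For $l\ge2$, the sequence $b_l$ decreases from $b_2=21/19$, and $b_l/a_l$ decreases from $21/10$ to $0$. The threshold of [WC1] is

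$$\gamma_*=\max_{l\ge2}\gamma_l,\qquad \gamma_l=\frac{b_l}{a_l}\big(G-H_l(0)\big).$$

Finally, define the characteristic functions

$$D_l(\lambda)=\lambda+a_l\gamma-b_l\big(G-H_l(\varepsilon\lambda)\big)\quad(l\ne1),\qquad D_1(\lambda)=1-\frac{G-H_1(\varepsilon\lambda)}{\lambda}.$$

**Theorem 1.** *Assume* (A), *and let $\varepsilon,\gamma>0$.*

(a) *If no $D_l$ has a zero with $\operatorname{Re}\lambda\ge0$, the equilibrium is stable. If some $D_l$ has a zero with $\operatorname{Re}\lambda>0$, it is unstable.*

(b) *It is stable whenever $\gamma>\gamma_*$ and*
$$\varepsilon\le\varepsilon_\flat:=\min\Big\{\frac1{m_0},\frac{19}{21\,m_2}\Big\}.$$
*The number $\varepsilon_\flat$ is independent of $\gamma$, and $\varepsilon_\flat\ge135/\big(f(1)\max_{[0,1]}g'\big)$.*

(c) *If $\gamma<\gamma_*$, it is unstable for every $\varepsilon$. If $\varepsilon>1/m_1$, it is unstable for every $\gamma$.*

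(d) *For each $\varepsilon$ outside a finite set, one of the alternatives in* (a) *holds for all but finitely many $\gamma$.*

Next consider the linear rates $f(\sigma)=k^2\sigma$ and $g(\sigma)=\mu(\sigma-\sigma_c)$. The radius is $1$ exactly when $\sigma_c=3(k\coth k-1)/k^2$. Let $j_{l+1/2,n}$ be the positive zeros of the Bessel function $J_{l+1/2}$. Put $d_{ln}=k^2+j_{l+1/2,n}^2$, $C_0=2\mu(k\coth k-1)$, and

$$R_l(y)=C_0\sum_{n\ge1}\frac{d_{ln}}{d_{ln}^2+y^2},\qquad S_l(y)=C_0\sum_{n\ge1}\frac1{d_{ln}^2+y^2}.$$

On $[0,\infty)$ these functions decrease strictly to $0$, starting from $H_l(0)$ and $m_l$ respectively (see Section 5). Let $y_l(\varepsilon)=0$ if $\varepsilon b_lm_l\le1$. Otherwise let $y_l(\varepsilon)>0$ solve $\varepsilon b_lS_l(y)=1$. Let $\bar y>0$ solve $R_0(\bar y)=G$. Define

$$\Gamma(\varepsilon)=\max_{l\ge2}\frac{b_l}{a_l}\Big(G-R_l\big(y_l(\varepsilon)\big)\Big),\qquad \varepsilon_c=\min\Big\{\frac1{S_0(\bar y)},\frac1{m_1}\Big\}.$$

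**Theorem 2.** *For linear rates the following hold.*

(a) *If $0<\varepsilon<\varepsilon_c$, the equilibrium is stable for $\gamma>\Gamma(\varepsilon)$ and unstable for $\gamma<\Gamma(\varepsilon)$. If $\varepsilon>\varepsilon_c$, it is unstable for every $\gamma$.*

(b) *The function $\Gamma$ is continuous and nondecreasing, and $\gamma_*\le\Gamma<21G/10$. It equals $\gamma_*$ for $\varepsilon\le19/(21m_2)$. For small $k$ this includes all $\varepsilon<\varepsilon_c$.*

(c) *Fix $\tau\in(19/21,1)$ and let $\varepsilon=\tau/m_1$. Then $\varepsilon<\varepsilon_c$ for large $k$, and $\Gamma(\varepsilon)/\gamma_*\to\infty$ as $k\to\infty$.*

For general rates, the existence of a threshold can fail just beyond $\varepsilon_\flat$.

**Theorem 3.** *Let $N\ge2$ and $\delta>0$. There are $f,g$ satisfying* (A), *a number $\varepsilon\in(\varepsilon_\flat,(1+\delta)\varepsilon_\flat)$, and values*
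$$\gamma_*<\gamma^{(1)}<\dots<\gamma^{(N)}$$
*such that the equilibrium is stable at $\gamma^{(j)}$ for odd $j$ and unstable at $\gamma^{(j)}$ for even $j$.*

Theorem 1 replaces the perturbative statement of [WC2] by a criterion for all $\varepsilon$, and gives a range of $\varepsilon$ that does not shrink as $\gamma\downarrow\gamma_*$ or $\gamma\to\infty$. By Theorem 3, this range cannot be enlarged by any universal factor. Theorem 2 answers Friedman's question for linear rates at every parameter value off the boundary of the stability region. Its spectral part overlaps with the linear analysis in [FH2], but its conclusions concern the nonlinear problem. We do not decide the borderline cases in which the rightmost zeros lie on the imaginary axis.

## 2. The characteristic functions

We also write $L_l$ for the positive definite self-adjoint Dirichlet realization in $L^2((0,1),r^2dr)$. The substitution $\psi=r^l\tilde\psi$ identifies it with $-\Delta+f'(\sigma_s)$ on radial functions in the unit ball of $\mathbb R^{2l+3}$. Hence the usual maximum principles apply.

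Write $U_l=U_l(\cdot\,;0)$. Then $U_l(\cdot\,;z)=U_l-z(L_l+z)^{-1}U_l$, so

$$H_l(z)=H_l(0)-zM_l(z),\qquad M_l(z):=\langle(L_l+z)^{-1}U_l\rangle_l,\qquad m_l=M_l(0).$$

These functions are holomorphic on a neighborhood of $\{\operatorname{Re}z\ge0\}$.

**Lemma 4.**

(i) *The sequences $H_l(0)$ and $m_l$ are positive and strictly decreasing. Moreover $H_1(0)=G$ and*
$$m_l\le\frac{f(1)\max_{[0,1]}g'}{3(2l+3)^2(2l+5)}.$$

(ii) *If $\operatorname{Re}z\ge0$ and $z\neq0$, then $|H_l(z)|\le H_l(0)$ and $\operatorname{Re}M_l(z)<m_l$. Also $M_l(z)\to0$ as $z\to\infty$ in this half-plane, and $H_l(iy)\to0$ as $y\to\pm\infty$.*

*Proof.* (i) Differentiating $\Delta\sigma_s=f(\sigma_s)$ gives $U_1=\sigma_s'$. Stationarity gives $\int_0^1g(\sigma_s)r^2dr=0$. Therefore

$$H_1(0)=\int_0^1(g(\sigma_s))'r^3\,dr=G.$$

Let $W_l=L_l^{-1}U_l$. The potential in $L_l$ increases with $l$. Comparison thus gives $0<U_{l+1}\le U_l$ on $(0,1)$, and then $0<W_{l+1}\le W_l$. The weight $r^{l+2}$ decreases strictly with $l$, which proves monotonicity. Comparison with the operator without $f'(\sigma_s)$ gives

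$$U_l\le\sigma_s'(1)r^l,\qquad W_l\le\sigma_s'(1)\frac{r^l(1-r^2)}{4l+6}.\tag{3}$$

Integrating, and using $\sigma_s'(1)=\int_0^1f(\sigma_s)r^2dr\le f(1)/3$, gives the bound on $m_l$.

(ii) Let $K_l(t)=\langle e^{-tL_l}U_l\rangle_l$. The semigroup preserves positivity, and $e^{-tL_l}U_l\le U_l$ by the maximum principle. Thus $K_l$ is nonnegative and nonincreasing. It is continuous, is smooth for $t>0$, decays exponentially, and satisfies $K_l(0)=H_l(0)>0$. We have

$$M_l(z)=\int_0^\infty e^{-zt}K_l(t)\,dt,\qquad H_l(z)=\int_0^\infty e^{-zt}\big(-K_l'(t)\big)\,dt.$$

Both inequalities follow. The limits follow from $|M_l(z)|\le2H_l(0)/|z|$ and the Riemann–Lebesgue lemma. ∎

We can now write

$$D_l(\lambda)=\beta_l+\lambda\big(1-\varepsilon b_lM_l(\varepsilon\lambda)\big)\quad(l\ne1),\qquad D_1(\lambda)=1-\varepsilon M_1(\varepsilon\lambda),\tag{4}$$

where $\beta_0=H_0(0)-G>0$ and $\beta_l=a_l(\gamma-\gamma_l)$ for $l\ge2$. Note also that $0<\gamma_l<Gb_l/a_l$.

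**Lemma 5.**

(i) *Let $l\ne1$. If $\beta_l>0$ and $\varepsilon b_lm_l\le1$, then $D_l$ has no zero with $\operatorname{Re}\lambda\ge0$. If $\beta_l<0$, it has a positive zero.*

(ii) *If $\varepsilon m_1<1$, then $D_1$ has no zero with $\operatorname{Re}\lambda\ge0$. If $\varepsilon m_1>1$, it has a positive zero.*

*Proof.* In the first case of (i), $D_l(0)>0$. For $\lambda\ne0$ with $\operatorname{Re}\lambda\ge0$,

$$\operatorname{Re}\frac{D_l(\lambda)}{\lambda}\ge1-\varepsilon b_l\operatorname{Re}M_l(\varepsilon\lambda)>1-\varepsilon b_lm_l\ge0.$$

Similarly, $\operatorname{Re}D_1(\lambda)\ge1-\varepsilon m_1$. In the two remaining cases the function is negative at $0$ and positive for large real $\lambda$. ∎

## 3. Reduction and linearization

### Facts used from [WC1]

Let $\nabla_\rho$ and $\Delta_\rho$ be the pullbacks of $\nabla$ and $\Delta$ under $\Phi_\rho$. Put $\mathcal N(\rho)=\omega-\nabla_\omega\rho/(1+\rho)$. We use two results, both with $m=3$ in the notation of that paper.

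**(S1)** [WC1, Lemmas 2.3 and 2.4 and their proofs.] The Stokes problem in (1), with its integral constraints, has a unique solution for small $(u,\rho)$. The map $(u,\rho)\mapsto(\tilde v,\tilde p)$ is smooth near $0$ from $h^{1+\theta}(\overline{\mathbb B})\times h^{3+\theta}(\mathbb S)$ to $h^{2+\theta}(\overline{\mathbb B})^3\times h^{1+\theta}(\overline{\mathbb B})$.

**(S2)** [WC1, Lemma 2.6.] For $\varepsilon=0$ and $\xi=0$, problem (1) reduces to an equation for $\rho$. For every $\gamma>0$ and $\theta\in(0,1)$, its linearization $\mathcal B$ at $0$ generates an analytic semigroup on $h^{2+\theta}(\mathbb S)$ with domain $h^{3+\theta}(\mathbb S)$.

### A moving origin

We remove the translation eigenvalues by a variant of the freezing method [BT]. Let $P$ be the $L^2(\mathbb S)$ projection onto spherical harmonics of degree $1$. Choose $\xi$ so that $\xi(0)=0$ and

$$\partial_tP\rho=-P\rho.\tag{5}$$

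This is only a choice of coordinates. Indeed, moving $\xi$ by $a$ changes $P\rho$ by $-a\cdot\omega$ to leading order. By the implicit function theorem, $P\rho(t)=e^{-t}P\rho(0)$ can be imposed on any solution near the translates of the equilibrium.

With $c=\xi'$, problem (1) becomes

$$
\begin{aligned}
\partial_t\rho&=(\tilde v|_{\mathbb S}-c)\cdot\mathcal N(\rho),\\
\partial_tu&=\varepsilon^{-1}\big[\Delta_\rho(\sigma_s+u)-f(\sigma_s+u)\big]+(c+\chi\,\partial_t\rho\,\omega)\cdot\nabla_\rho(\sigma_s+u).
\end{aligned}
$$

Condition (5) reads $P(c\cdot\mathcal N)=P(\tilde v\cdot\mathcal N)+P\rho$. Since $\mathcal N(0)=\omega$, it determines $c$ as a smooth function of $Z$, with $c(0)=0$.

The space $W^{2,q}(\mathbb B)$ embeds compactly in $h^{1+\theta}(\overline{\mathbb B})$, and $\sigma_s>0$. By (S1) we obtain an equation

$$Z'=F(Z),\qquad F(0)=0,\tag{6}$$

where $F$ is smooth from a neighborhood of $0$ in $X_1$ to $X_0$. The map $F$ commutes with rotations. Its second component is smooth even on a neighborhood of $0$ in $h^{1+\theta}\times h^{3+\theta}$.

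### The linearized operator

For $(u,\eta)\in X_1$, put $\phi=u-\chi\sigma_s'\eta$. Let $w=w(u,\eta)$ be the derivative of $\tilde v|_{\mathbb S}\cdot\omega$ at $0$ in the direction $(u,\eta)$.

Extend the equilibrium slightly beyond $r=1$ by its radial differential equations. Its composition with $\Phi_\rho$ then solves the pulled-back stationary interior equations for all small $\rho$. Differentiating this identity, and using $v_s|_{\mathbb S}=0$, shows that $A=F'(0)$ is given by

$$
\begin{gathered}
A(u,\eta)=\Big(\varepsilon^{-1}\big(\Delta-f'(\sigma_s)\big)\phi+\sigma_s'\,(Pw+P\eta+\chi\zeta),\ \zeta\Big),\\
\zeta=(I-P)w-P\eta.
\end{gathered}\tag{7}
$$

For a real normalized spherical harmonic $Y$, a subscript $Y$ denotes the corresponding Fourier coefficient.

**Lemma 6.** *If $Y$ has degree $l$, then*
$$w_Y=-a_l\gamma\,\eta_Y+b_l\big(G\eta_Y+\langle\phi_Y\rangle_l\big).$$

*Proof.* Subtract $\chi\eta\,\partial_r(v_s,p_s)$ from the derivative of $(\tilde v,\tilde p)$, and call the result $(V,\psi)$. As above,

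$$\operatorname{div}V=g'(\sigma_s)\phi,\qquad \operatorname{div}\mathbf T(V,\psi)=0.$$

Since $v_s$ vanishes on $\mathbb S$, the first integral constraint gives $\int_{\mathbb B}V=0$.

Write $v_s=\mathsf v(r)\omega$. Then $\mathsf v(1)=0$ and $\mathsf v'(1)=G$, so $w=V\cdot\omega+G\eta$. We also have $p_s=\gamma+\frac43g(\sigma_s)$. Thus $\mathbf T(v_s,p_s)+\gamma I$ has radial eigenvalue $-4\mathsf v/r$ and tangential eigenvalue $2\mathsf v/r-2g(\sigma_s)$. The variations of $n$ and $\kappa$ are $-\nabla_\omega\eta$ and $-\eta-\frac12\Delta_\omega\eta$. Hence the linearized stress condition is

$$\mathbf T(V,\psi)\omega=\big[4G\eta+\gamma(\eta+\tfrac12\Delta_\omega\eta)\big]\omega-2G\nabla_\omega\eta.\tag{8}$$

Let $\Theta=r^lY$. For $l=0,1$ the vector $\nabla\Theta$ is constant, so $\int_{\mathbb B}V\cdot\nabla\Theta=0$. The divergence theorem for $\Theta V$ gives $(V\cdot\omega)_Y=\langle\phi_Y\rangle_l$, as required.

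For $l\ge2$ we use the Lorentz reciprocal identity with one of Lamb's classical solutions:

$$
\begin{aligned}
W&=l(l+2)\nabla\Theta-(l-1)\big[(l+3)r^2\nabla\Theta-2l\,\Theta x\big],\\
Q&=-2(l-1)(l+1)(2l+3)\Theta.
\end{aligned}
$$

Since $\Theta$ is harmonic and homogeneous, $\operatorname{div}W=0$ and $\Delta W=\nabla Q$. A divergence-free field $\alpha(r)Y\omega+\beta(r)\nabla_\omega Y$ with pressure $Q$ has traction

$$(2\alpha'Y-Q)\omega+(\beta'-\beta+\alpha)\nabla_\omega Y$$

on $\mathbb S$. For our field this gives, on $\mathbb S$,

$$W=l(2l+1)Y\omega+3\nabla_\omega Y,\qquad \mathbf T(W,Q)\omega=2(l-1)(2l^2+4l+3)Y\omega.$$

Integration by parts yields

$$\int_{\mathbb S}\mathbf T(W,Q)\omega\cdot V=\int_{\mathbb S}\mathbf T(V,\psi)\omega\cdot W-\int_{\mathbb B}Q\operatorname{div}V.$$

By (8), the right side equals

$$\Big[l(2l+1)\Big(4G-\frac\gamma2(l-1)(l+2)\Big)-6l(l+1)G\Big]\eta_Y+2(l-1)(l+1)(2l+3)\langle\phi_Y\rangle_l .$$

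The terms containing $G$ sum to $2l(l-1)G\eta_Y$. Since $b_l-1=l/(2l^2+4l+3)$, we get

$$(V\cdot\omega)_Y=-a_l\gamma\eta_Y+(b_l-1)G\eta_Y+b_l\langle\phi_Y\rangle_l.$$

Adding $G\eta_Y$ proves the lemma. ∎

**Lemma 7.** *For all $\varepsilon,\gamma>0$, the operator $A$ generates an analytic semigroup on $X_0$, with domain $X_1$ and compact resolvent. Its spectrum in $\{\operatorname{Re}\lambda\ge0\}$ consists exactly of the zeros of the $D_l$ in that half-plane.*

*Proof.* Let $A_0=\operatorname{diag}(\varepsilon^{-1}\Delta,\mathcal B)$ with domain $X_1$. It generates an analytic semigroup by (S2) and the $L^q$ theory of the Dirichlet Laplacian. Write $A-A_0=\mathcal K=(\mathcal K_1,\mathcal K_2)$.

By definition, $\mathcal B\eta=w(u_\eta,\eta)$. Here $u_\eta=\phi_\eta+\chi\sigma_s'\eta$, where $\Delta\phi_\eta=f'(\sigma_s)\phi_\eta$ and $\phi_\eta|_{\mathbb S}=-\sigma_s'(1)\eta$. Therefore

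$$\mathcal K_2(u,\eta)=w(u-u_\eta,0)-Pw(u,\eta)-P\eta.$$

From (7), (S1), Schauder estimates and Lemma 6 with $l=1$, we obtain

$$
\begin{aligned}
\|\mathcal K_1(u,\eta)\|_{C^1}&\le C\big(\|u\|_{C^{1+\theta}}+\|\eta\|_{C^{3+\theta}}\big),\\
\|\mathcal K_2(u,\eta)\|_{C^{2+\theta}}&\le C\big(\|u\|_{C^{1+\theta}}+\|\eta\|_{C^{2+\theta}}\big).
\end{aligned}\tag{9}
$$

Thus $\mathcal K:X_1\to X_0$ is compact.

We recall why such a perturbation preserves generation. Let $|\lambda|\to\infty$ in a right half-plane. The operators $(\lambda-A_0)^{-1}:X_0\to X_1$ are uniformly bounded, and they tend strongly to zero because $X_1$ is dense. Hence $(\lambda-A_0)^{-1}\mathcal K\to0$ in operator norm on $X_1$. It follows that $(\lambda-A)^{-1}:X_0\to X_1$ exists and is uniformly bounded for large $|\lambda|$. This proves generation. The resolvent is compact because $X_1$ embeds compactly in $X_0$.

It remains to find the eigenvalues with $\operatorname{Re}\lambda\ge0$. By (7), the equation $A(u,\eta)=\lambda(u,\eta)$ is equivalent to

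$$
\begin{gathered}
\big(-\Delta+f'(\sigma_s)+\varepsilon\lambda\big)\phi=\varepsilon\sigma_s'(Pw+P\eta),\qquad \phi|_{\mathbb S}=-\sigma_s'(1)\eta,\\
\lambda\eta=(I-P)w-P\eta.
\end{gathered}
$$

By Lemma 6 this system decouples into spherical harmonics.

For $l\ne1$ we get $\phi_Y=-\eta_YU_l(\cdot\,;\varepsilon\lambda)$, and the last equation becomes $D_l(\lambda)\eta_Y=0$.

For $l=1$ we get $(\lambda+1)\eta_Y=0$, so $\eta_Y=0$. Then $\phi_Y=\varepsilon w_Y(L_1+\varepsilon\lambda)^{-1}U_1$, and Lemma 6 becomes $D_1(\lambda)w_Y=0$.

Conversely, at a zero of $D_l$ these formulas give a nonzero smooth eigenfunction. ∎

## 4. Proof of Theorem 1

We use the principle of linearized stability for fully nonlinear equations [L, Theorems 9.1.2 and 9.1.3]. Suppose that $X_1$ is dense in $X_0$, that $F$ is smooth near $0$ with $F(0)=0$, and that $A=F'(0)$ generates an analytic semigroup with domain $X_1$. Then:

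- If $\sup\operatorname{Re}\operatorname{spec}A<-\nu<0$, every small $Z_0\in X_1$ gives a global solution with $\|Z(t)\|_{X_1}\le Ce^{-\nu t}\|Z_0\|_{X_1}$.
- If the spectrum in $\{\operatorname{Re}\lambda>0\}$ is nonempty and has positive distance from the imaginary axis, there is a nontrivial solution on $(-\infty,0]$ that tends to $0$ in $X_1$ as $t\to-\infty$.

**Part (a).** By Lemma 7, every right half-plane contains only finitely many points of $\operatorname{spec}A$. So the two alternatives in (a) imply these two spectral hypotheses.

*Decay.* In the first case, (2) follows from the estimate for $Z$, from (S1), and from $|\xi'|=|c(Z)|\le C\|Z\|_{X_1}$.

*Uniqueness.* Let $(u,\eta)$ be the difference of two solutions on $[0,T]$, $T\le1$, with the same initial value and with $X_1$ norms at most $\delta$. Set

$$N_1=\|u\|_{L^q(0,T;W^{2,q})}+\|\partial_tu\|_{L^q(0,T;L^q)},\qquad N_2=\sup_{[0,T]}\big(\|\eta\|_{C^{3+\theta}}+\|\partial_t\eta\|_{C^{2+\theta}}\big).$$

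The initial values vanish and $2-5/q>1+\theta$. Hence $\sup\|u\|_{C^{1+\theta}}\le CN_1$ and $\sup\|\eta\|_{C^{2+\theta}}\le TN_2$, with $C$ independent of $T$.

The Dirichlet Laplacian has maximal $L^q$ regularity. The operator $\mathcal B$ has continuous maximal regularity on $h^{2+\theta}$: apply (S2) with a smaller exponent and use the Da Prato–Grisvard theorem on continuous interpolation spaces [DG]. These two estimates, (9), and the smoothness properties stated after (6) give

$$N_1\le C(\delta+T^{1/q})N_1+CT^{1/q}N_2,\qquad N_2\le C(\delta+T)N_2+CN_1.$$

For small $\delta$ and $T$ this forces $N_1=N_2=0$. Since the global solution stays small, continuation proves uniqueness for all times.

*Higher norms.* We use Angenent's parameter trick [An]. The generators $J=(J_1,J_2,J_3)$ of the rotation group map $X_1$ boundedly into $X_0$. For $(\tau,a,Z_0)$ near $(1,0,0)$, solve

$$\hat Z'=\tau F(\hat Z)+(a\cdot J)\hat Z,\qquad \hat Z(0)=Z_0.$$

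The value $\hat Z(1)\in X_1$ depends smoothly on $(\tau,a,Z_0)$ [L, §8.3] and vanishes when $Z_0=0$. By rotation invariance and uniqueness, it equals $e^{a\cdot J}Z(\tau)$. Therefore each derivative of $Z$ in time and along rotations is $O(\|Z_0\|_{X_1})$ in $X_1$ at time $1$, as $Z_0\to0$.

Apply this with $Z(t-1)$ as initial value. Then $\rho$ and all its time derivatives are $O(e^{-\nu t})$ in every $C^j$, and all $\partial_t^iu$ are $O(e^{-\nu t})$ in $W^{2,q}$. Elliptic estimates for the equation of $u$ and its time derivatives give the same bound in every $W^{j,q}$, by induction on $j$. This completes the proof of stability.

*Instability.* In the second case, take a nontrivial backward solution and shift time so that $Z(0)\ne0$. By (5), $P\rho(t)=e^{-t}P\rho(0)$. This is bounded as $t\to-\infty$, so $P\rho\equiv0$. The unit sphere centered at $\xi+a$ corresponds to

$$\rho=a\cdot\omega+\sqrt{1-|a|^2+(a\cdot\omega)^2}-1.$$

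The square root is even in $\omega$, so $P\rho=a\cdot\omega$ for this sphere. If the state at time $0$ were a translate of the equilibrium, we would have $a=0$ and hence $Z(0)=0$, a contradiction.

**Part (b).** We have $\beta_l>0$ for all $l\ne1$. By monotonicity, $\varepsilon m_1<\varepsilon m_0\le1$, and $\varepsilon b_lm_l\le\varepsilon b_2m_2\le1$ for $l\ge2$. Lemma 5 and part (a) give stability. The lower bound on $\varepsilon_\flat$ follows from Lemma 4(i).

**Part (c).** If $\gamma<\gamma_*$, some $\beta_l$ is negative. If $\varepsilon>1/m_1$, Lemma 5(ii) applies. In both cases some $D_l$ has a positive zero.

**Part (d).** Exclude $\varepsilon=1/m_1$ and $\gamma=\gamma_*$. By the proof of (c), we may assume $\varepsilon m_1<1$ and $\gamma>\gamma_*$. Then both alternatives can fail only if $D_l(iy/\varepsilon)=0$ for some $l\ne1$ and $y>0$. The imaginary and real parts of this equation are

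$$\varepsilon b_l\operatorname{Re}M_l(iy)=1,\qquad a_l\gamma=b_l\big(G-\operatorname{Re}H_l(iy)\big).\tag{10}$$

The functions $\operatorname{Re}M_l(iy)$ and $\operatorname{Re}H_l(iy)$ are real analytic on $\mathbb R$ and vanish at infinity. They therefore take each nonzero value finitely often.

For $l=0$, the second equation leaves finitely many $y$, and the first then leaves finitely many $\varepsilon$. Exclude these. For fixed $\varepsilon$ and $l\ge2$, the first equation requires $\varepsilon b_lm_l>1$, so it has only finitely many solutions $(l,y)$. Each determines one value of $\gamma$. ∎

## 5. Proof of Theorem 2

Let $i_l(s)=\sqrt{\pi/(2s)}\,I_{l+1/2}(s)$ be the modified spherical Bessel function. For $f(\sigma)=k^2\sigma$,

$$\sigma_s(r)=\frac{i_0(kr)}{i_0(k)},\qquad U_l(r;z)=\sigma_s'(1)\frac{i_l(rs)}{i_l(s)},\qquad s=\sqrt{k^2+z},\tag{11}$$

and $\sigma_s'(1)=k\coth k-1$. With $g'=\mu$ we obtain

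$$H_l(z)=\mu\sigma_s'(1)\frac{i_{l+1}(s)}{s\,i_l(s)}=C_0\sum_{n\ge1}\frac1{z+d_{ln}}.\tag{12}$$

This classical partial fraction expansion was used for tumor models by Friedman and Hu; see [HZH, §2]. It gives $\operatorname{Re}H_l(iy)=R_l(y)$ and $\operatorname{Re}M_l(iy)=S_l(y)$. Since $R_0(0)>G$, the number $\bar y$ is well defined.

**Part (a).** Fix $l\ne1$ and put

$$\beta^*=b_l\big(H_l(0)-R_l(y_l(\varepsilon))\big)\ge0.$$

We claim that $D_l$ has no zero with $\operatorname{Re}\lambda\ge0$ if $\beta_l>\beta^*$, and has a zero with $\operatorname{Re}\lambda>0$ if $\beta_l<\beta^*$.

If $\varepsilon b_lm_l\le1$, then $\beta^*=0$ and the claim is Lemma 5. Otherwise consider, for real $\beta$,

$$E_\beta(\lambda)=\beta+\lambda\big(1-\varepsilon b_lM_l(\varepsilon\lambda)\big)=\lambda+\beta-b_l\big(H_l(0)-H_l(\varepsilon\lambda)\big).$$

Its zeros with $\operatorname{Re}\lambda\ge0$ satisfy $|\lambda|\le|\beta|+2b_lH_l(0)$. Separate real and imaginary parts as in (10). Since $S_l$ is strictly decreasing, a function $E_\beta$ with $\beta>0$ has a zero on the imaginary axis only when $\beta=\beta^*$. By Rouché's theorem, the number of zeros with $\operatorname{Re}\lambda>0$ is constant on each of the intervals $(0,\beta^*)$ and $(\beta^*,\infty)$.

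On the second interval this number is zero, because $\operatorname{Re}E_\beta>0$ on the closed right half-plane when $\beta>2b_lH_l(0)$. On the other hand, $E_0(0)=0$ and $E_0'(0)<0$, so $E_0(\lambda_0)<0$ for some $\lambda_0>0$. Hence $E_\beta$ has a positive zero for all $\beta\le0$ and for all small $\beta>0$. This proves the claim.

Now

$$\beta_l-\beta^*=a_l\gamma-b_l\big(G-R_l(y_l(\varepsilon))\big).$$

This is positive for all $l\ge2$ if $\gamma>\Gamma(\varepsilon)$, and negative for some $l\ge2$ if $\gamma<\Gamma(\varepsilon)$. For $l=0$ it has the sign of $\bar y-y_0(\varepsilon)$, which is the sign of $1-\varepsilon S_0(\bar y)$. Lemma 5(ii) handles $l=1$. Theorem 1(a) now gives the result.

**Part (b).** The $l$-th term in the definition of $\Gamma$ is continuous and nondecreasing in $\varepsilon$. It lies in $[\gamma_l,Gb_l/a_l)$ and equals $\gamma_l$ when $\varepsilon b_2m_2\le1$. Since $b_l/a_l\to0$, the maximum is attained in a finite set of indices independent of $\varepsilon$. This proves all but the last assertion.

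As $k\to0$, the functions $U_l/\sigma_s'(1)$ and $W_l/\sigma_s'(1)$ converge to the polynomials in (3). Hence $m_2/m_1\to175/441<19/21$. For small $k$ we conclude that $\varepsilon_c\le1/m_1<19/(21m_2)$.

**Part (c).** We use the standard asymptotic formula

$$i_l(s)=\frac{e^s}{2s}\big(1+O(|s|^{-1})\big),\qquad |s|\to\infty,\quad |\arg s|\le\pi/4.\tag{13}$$

By (12) and $G=H_1(0)$, for each fixed $l$,

$$H_l(k^2z)/G\to(1+z)^{-1/2}$$

locally uniformly in $\operatorname{Re}z>-1$. Thus $k^2m_l/G\to\frac12$. In particular $\varepsilon m_0\to\tau<1$, so $\varepsilon<1/m_0<\varepsilon_c$ for large $k$. Also $\gamma_l/G\to0$ for each $l$, while $\gamma_l/G<b_l/a_l$ for all $k$. Therefore $\gamma_*/G\to0$.

Since $S_2(y)=-\operatorname{Im}H_2(iy)/y$, for fixed $y>0$ we have

$$\varepsilon b_2S_2(k^2y)\to-2\tau b_2\,\frac{\operatorname{Im}(1+iy)^{-1/2}}{y}.$$

The right side tends to $\tau b_2>1$ as $y\downarrow0$. Fix $y$ for which it exceeds $1$. Then $y_2(\varepsilon)>k^2y$ for large $k$, and

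$$\liminf_{k\to\infty}\frac{\Gamma(\varepsilon)}G\ge\frac{21}{10}\big(1-\operatorname{Re}(1+iy)^{-1/2}\big)>0.$$

Hence $\Gamma(\varepsilon)/\gamma_*\to\infty$. ∎

## 6. Proof of Theorem 3

We concentrate $g'(\sigma_s)$ in two thin shells. The nutrient then acts on the boundary with two nearly deterministic delays. The mode $l=2$ imitates a delayed oscillator, whose alternating stability windows are classical [HB].

**Step 1: a model function.** For $1\le j\le N$, let $x_j=(j+\frac12)\pi$ and

$$q_j(z)=\tfrac12(z^2+x_j^2)-\alpha(1-e^{-z}),\qquad\alpha>0.$$

A zero with $\operatorname{Re}z\ge0$ satisfies $|z^2+x_j^2|\le4\alpha$, so for small $\alpha$ it is close to $\pm ix_j$. By the implicit function theorem, the only zeros near these points are

$$z=ix_j+\alpha\frac{1-e^{-ix_j}}{ix_j}+O(\alpha^2)$$

and its conjugate. Their real part is $(-1)^j\alpha/x_j+O(\alpha^2)$. We can therefore fix $\alpha$ so that the family $(q_j)$ has the following property:

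$(*)$ For odd $j$ there is no zero in the closed right half-plane. For even $j$ there is a zero in the open right half-plane.

For $T>1$ define

$$e_j(\lambda)=\lambda-1+e^{-\lambda}+T^{-2}\big[\tfrac12x_j^2-\alpha(1-e^{-T\lambda})\big].$$

In the closed right half-plane, the function

$$\lambda-1+e^{-\lambda}=\lambda\Big(1-\int_0^1e^{-\lambda t}dt\Big)$$

vanishes only at $0$, where it has a double zero, and it tends to infinity with $\lambda$. Its modulus there is at least a positive constant times $\min\{|\lambda|^2,1\}$. So, for large $T$, every zero of $e_j$ in that half-plane satisfies $|\lambda|\le C/T$.

Moreover $T^2e_j(z/T)\to q_j(z)$ locally uniformly. By Hurwitz's theorem, $(e_j)$ has property $(*)$ for large $T$. Fix such a $T$, large enough that also

$$1+\alpha/T<\min\{1+\delta,\ b_2/b_3\}.\tag{14}$$

This is possible because $b_2/b_3=77/76$. Put

$$h(\lambda)=b_2^{-1}\big(e^{-\lambda}+\alpha T^{-2}e^{-T\lambda}\big),\qquad \gamma^{(j)}=\frac{x_j^2}{2a_2T^2}.$$

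Then

$$e_j(\lambda)=\lambda+a_2\gamma^{(j)}-b_2\big(h(0)-h(\lambda)\big).\tag{15}$$

**Step 2: realizing $h$.** For large integers $k$, take $f(\sigma)=k^2\sigma$ and $\varepsilon=2k^{3/2}$. Define $\sigma_s$ and $U_l$ by (11). For any $g$,

$$H_l(z)=\int_0^1\Psi_l(r,z)\,d\big[g(\sigma_s(r))\big],\qquad \Psi_l(r,z)=r^{l+2}\,\frac{i_l(rs)}{i_l(s)}\,\frac{i_1(k)}{i_1(kr)}.$$

For fixed $k$, each $\Psi_l$ is continuous on $[0,1]\times\{|z|\le k^2\}$.

Let $r_t=1-t/\sqrt k$ for $t\in\{1,T\}$. When $z=\varepsilon\lambda$ we have $s=k+\sqrt k\,\lambda+O(1)$. By (13),

$$\Psi_l(r_t,\varepsilon\lambda)=e^{-(1-r_t)(s-k)}(1+o(1))\to e^{-t\lambda}$$

as $k\to\infty$, for each fixed $l$ and locally uniformly in $\lambda\in\mathbb C$.

For each $k$, choose a smooth positive function $g'$ on $[0,\infty)$ such that the measure $d[g(\sigma_s(r))]$ is weakly close to

$$b_2^{-1}\big(\delta_{r_1}+\alpha T^{-2}\delta_{r_T}\big).$$

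Two narrow bumps at $\sigma_s(r_1)$ and $\sigma_s(r_T)$, plus a small positive constant, achieve this. The functions $\Psi_l(\cdot,z)$ with $l\le k$ and $|z|\le k^2$ form a compact subset of $C[0,1]$. We may therefore require that their integrals against the two measures differ by at most $1/k$.

Fix the additive constant in $g$ by $\int_0^1g(\sigma_s)r^2dr=0$. Then $g$ vanishes at a point of $(\sigma_s(0),1)$. Thus (A) holds and the equilibrium has radius $1$. By construction, for every $l$,

$$H_l(\varepsilon\lambda)\to h(\lambda)\quad\text{locally uniformly in }\mathbb C.\tag{16}$$

**Step 3: conclusion.** From (16) and Cauchy's formula,

$$G\to h(0),\qquad \gamma_l\to0,\qquad \varepsilon m_l\to-h'(0)=\frac{1+\alpha/T}{b_2}.$$

Since $\gamma_l<Gb_l/a_l$ and $b_l/a_l\to0$, it follows that $\gamma_*\to0$. By (14), for large $k$,

$$\gamma_*<\gamma^{(1)},\qquad \varepsilon m_0<1,\qquad \varepsilon b_3m_3<1,\qquad 1<\varepsilon b_2m_2<1+\delta.$$

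In particular, $\varepsilon/\varepsilon_\flat=\varepsilon b_2m_2\in(1,1+\delta)$. By monotonicity and Lemma 5, at each $\gamma^{(j)}$ no $D_l$ with $l\ne2$ has a zero in the closed right half-plane.

At $\gamma=\gamma^{(j)}$, formulas (15) and (16) show that $D_2\to e_j$ locally uniformly. The zeros of $D_2$ in the closed right half-plane satisfy $|\lambda|\le a_2\gamma^{(j)}+2b_2G$, so they are bounded uniformly in $k$. By Hurwitz's theorem, these $N$ functions $D_2$ have property $(*)$ for large $k$. Theorem 1(a) completes the proof. ∎
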